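\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\e}{\epsilon}
\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\OO}{{\rm O}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PO}{{\rm P}\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{The arc-transitivity of vertex-primitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

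\begin{abstract}
Let $\Gamma$ be a finite digraph, not a directed cycle, whose automorphism group is primitive on vertices and transitive on $s$-arcs. Examples with $s=2$ were found in 2017, and a conjecture of Giudici and Xia asserts that there are none with $s \geqs 3$. The conjecture has been reduced to almost simple groups, and it is known unless the socle is unitary, orthogonal or one of four sporadic groups. In this paper we treat all of these remaining groups, which proves the conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\Gamma$ be a \emph{digraph}, by which we mean a finite set $\O$ with an irreflexive and antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence $v_0 \to v_1 \to \cdots \to v_s$ of vertices. Given $G \leqs {\rm Aut}(\Gamma)$, we say that $\Gamma$ is \emph{$(G,s)$-arc-transitive} if it has $s$-arcs and $G$ permutes them transitively, and \emph{$G$-vertex-primitive} if $G$ is primitive on $\O$. We omit $G$ from the terminology when $G = {\rm Aut}(\Gamma)$. For example, a directed cycle of prime length is vertex-primitive and $s$-arc-transitive for every $s$.

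For undirected graphs of valency at least three, Weiss \cite{Weiss} proved that $s \leqs 7$. There is no such bound for digraphs, by constructions of Praeger \cite{P}, but her examples are imprimitive. The first vertex-primitive $2$-arc-transitive digraphs other than cycles were found by Giudici, Li and Xia \cite{GLX1} almost thirty years later. Giudici and Xia \cite{GX} then asked for a bound on $s$ in the primitive case, and the assertion that $s \leqs 2$ has become known as the Giudici--Xia conjecture (see \cite{CGP2,CY}).

By \cite[Corollary 1.6]{GX}, a bound on $s$ holds in general if it holds for all $G$-vertex-primitive $(G,s)$-arc-transitive digraphs with $G$ almost simple. In this setting, the bound $s \leqs 2$ has been established when the socle of $G$ is linear \cite{GLX2}, alternating \cite{CCGLPX,PWY}, symplectic \cite{CGP2} or exceptional of Lie type \cite{CGP1,CY,YC}, and for $22$ of the sporadic groups \cite{YFX}. It is also known for Cayley digraphs \cite{LSWX}. Our main result covers every socle that remains.

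\begin{theorem}\label{t:main}
Let $G$ be an almost simple group whose socle is one of
\[
\UU_n(q)\; (n \geqs 3),\quad \PO_n^{\e}(q)\; (n \geqs 7),\quad {\rm Co}_1,\quad {\rm Fi}_{24}',\quad \mathbb{B},\quad \mathbb{M}.
\]
Then no $G$-vertex-primitive digraph is $(G,3)$-arc-transitive.
\end{theorem}

A vertex-transitive $(s+1)$-arc-transitive digraph is also $s$-arc-transitive, so Theorem \ref{t:main} and the results quoted above settle the conjecture.

\begin{theorem}\label{t:main2}
Let $\Gamma$ be a finite vertex-primitive $s$-arc-transitive digraph. Then either $\Gamma$ is a directed cycle, or $s \leqs 2$.
\end{theorem}

\begin{remk}
We add some comments on these statements.
\begin{itemize}
\item[(i)] The bound is best possible, by the examples in \cite{GLX1}.
\item[(ii)] As usual, $q$ is odd for the orthogonal groups of odd dimension, since otherwise the group is symplectic.
\item[(iii)] Both theorems depend on the classification of finite simple groups. For $E_7(q)$ and $E_8(q)$, Theorem \ref{t:main2} uses the recent preprint \cite{CY}. No new machine computations are needed, although some of the results we quote rely on them.
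\end{itemize}
\end{remk}

Our approach is modelled on the classification of the extremely primitive groups by Burness and Thomas \cite{BT}. That problem also concerns the position of a two-point stabilizer $H \cap H^g$ in a maximal subgroup $H$. Their main device, \cite[Lemma 2.4]{BT}, is to choose $g$ in the normalizer of a suitable subgroup $K$ of $H$, so that $H \cap H^g$ is controlled by $K$. They combine this with restrictions on the normal subgroups of $H$ and with arithmetic conditions on subdegrees.

Here the arc $v \to w$ is given, so we run their device in the opposite direction. We take a subgroup or a subspace invariant under $G_{vw}$, and we look in its normalizer or stabilizer for an element mapping $v$ to $w$. Such an element is incompatible with $2$-arc-transitivity (Lemma \ref{l:norm}). This is what allows us to treat the normalizers of tori and the other soluble wreath products without computation. The arithmetic condition is that the cube of the valency divides $|H|$.

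The connection with factorizations is due to Giudici and Xia \cite{GX}. Divisibility conditions and weakly closed subgroups are used throughout \cite{CGP1,GLX2,YC}, and Section \ref{ss:nonab} extends arguments in \cite[Corollary 3.4]{GLX2} and \cite[Lemma 3.3]{YFX}.

\vspace{3mm}
\noindent \textbf{Notation.} We follow \cite{KL} for classical groups and the types of their subgroups, and \cite{ATLAS} for extensions. The last term of the derived series of $X$ is $X^{\infty}$, and $\pi(X)$ is the set of primes dividing $|X|$. For a prime $r$, the $r$-part of an integer $a$ is $a_r$. A subgroup $X$ \emph{covers} a normal section $N_1/N_2$ if $N_1 \leqs XN_2$.

\vspace{3mm}
\noindent \textbf{Organisation.} Section \ref{s:prel} sets up a hypothetical counterexample and develops the general tools. The classical groups occupy Sections \ref{s:red}--\ref{s:local}, which are arranged by the structure of a vertex stabilizer, as in Table \ref{tab:types}. The sporadic groups are treated in Section \ref{s:spor}.

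\section{Preliminaries}\label{s:prel}

\subsection{Two-point stabilizers}

Throughout the paper, $G$ is an almost simple group with socle $G_0$, and $\Gamma$ is a $G$-vertex-primitive $(G,3)$-arc-transitive digraph of out-valency $k$. Then $\Gamma$ is connected and $k \geqs 2$. Fix a $3$-arc $u \to v \to w \to w'$. By \cite[Corollary 2.11]{GX}, $G_0$ is transitive on $2$-arcs, so we can choose $g \in G_0$ with $(u,v,w)^g = (v,w,w')$. Set
\[
H = G_v,\quad A = G_{uv},\quad B = G_{vw} = A^g,\quad C = A \cap B,\quad D = C \cap C^g,
\]
and write $H_0$, $A_0$, $B_0$ for the intersections of $H$, $A$, $B$ with $G_0$. Reversing all arcs interchanges the roles of $A$ and $B$, and we use this symmetry freely.

\begin{lem}\label{l:basic}
The following hold.
\begin{itemize}
\item[{\rm (i)}] $H = AB$, $B = CC^g$ and $H_0 = A_0B_0$.
\item[{\rm (ii)}] $k = |H:A| = |H_0:A_0| = |B:C| = |C:D|$. Thus $k^3$ divides $|H|$, $k^2$ divides $|H_0|$, and $|H_0|$ divides $|A_0|^2$.
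\item[{\rm (iii)}] If $H$ is transitive on a set of size at least $2$, then $A$ and $B$ do not both have fixed points on it. The same is true for $H_0$, $A_0$ and $B_0$.
\item[{\rm (iv)}] $\Gamma$ has no directed cycle of length at most $4$.
\item[{\rm (v)}] $|\O| \geqs 30758154560$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) express transitivity on $2$-arcs and $3$-arcs (see \cite[Lemma 2.2]{GX}). If $A$ fixes a point in a transitive $H$-set then $B$ is transitive on that set, which gives (iii).

Suppose there is a directed cycle of length $m \in \{3,4\}$. Then every $(m-1)$-arc $v_1 \to \cdots \to v_m$ satisfies $v_m \to v_1$, so the out-neighbours of $v_{m-1}$ are the in-neighbours of $v_1$. Hence the $k$ out-neighbours of $v_{m-2}$ all have the same out-neighbourhood, contrary to primitivity. Finally, (v) is the main theorem of \cite{YFX}, which applies to every vertex-primitive $2$-arc-transitive digraph other than a cycle.
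\end{proof}

We will often use the fact that $k$ is the product of the indices $|N_i:(A \cap N_i)N_{i+1}|$ over any normal series $(N_i)$ of $H$ or $H_0$. We call $N \leqs H$ \emph{weakly closed} if $N^y = N$ whenever $y \in G_0$ and $N^y \leqs H$. For example, $H^{\infty}$ is weakly closed.

\begin{lem}\label{l:norm}
Let $y \in G_0$ be any element with $v^y = w$.
\begin{itemize}
\item[{\rm (i)}] We have $\la B_0,y \ra = G_0$. In particular, $y$ normalizes no nontrivial normal subgroup of $B_0$.
\item[{\rm (ii)}] If $1 \ne N \trianglelefteq H$, then $N^y$ is not a normal subgroup of $H$. If $N$ is also weakly closed, then it lies in neither $A$ nor $B$.
\end{itemize}
\end{lem}

\begin{proof}
The group $B_0^{y^{-1}}$ is the stabilizer in $G_0$ of an arc ending at $v$, so $H_0 = B_0^{y^{-1}}B_0 \leqs \la B_0,y\ra$. Since $\Gamma$ is connected, $\la H_0,y\ra = G_0$. For (ii), if $N^y \trianglelefteq H$ then $H = N_G(N^y) = H^y$ by maximality, so $y \in H$, which is false. If $N$ is weakly closed and lies in $A$ or $B$, then $N^g = N$, and this has just been excluded.
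\end{proof}

\subsection{Simple groups}

Let $T$ be a simple classical group over $\mathbb{F}_{q_1}$, where $q_1 = p^e$. The order formulae show that
\begin{equation}\label{e:out}
e_r \leqs |{\rm Out}(T)|_r < |T|_r \quad \mbox{for all } r \in \pi(T),
\end{equation}
and that $|T|_2 \geqs 4e_2$ unless $T = \LL_2(4)$. Recall also that $(t!)_r \leqs r^{(t-1)/(r-1)}$.

A subgroup $P$ of a simple group $T$ is \emph{full} if $\pi(P) = \pi(T)$. The next result is part of \cite[Corollary 5]{LPS2}. In Table \ref{tab:full}, we identify $\O_{2m+1}(q_1)$ with $\Sp_{2m}(q_1)$ for $q_1$ even, and $r_m$ is a primitive prime divisor of $q_1^m-1$, or $7$ if $(q_1,m) = (2,6)$. The last two columns are obtained by comparing orders.

\begin{prop}\label{p:full}
Let $T$ be a simple unitary, symplectic or orthogonal group, of any dimension, with a proper full subgroup $P$. Then $(T,P)$ is given in Table \ref{tab:full}. For the prime $r$ listed there, $|T:P|_r \geqs d$ and $d^2 \geqs |T|_r$.
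\end{prop}

\begin{table}
{\small
\[
\begin{array}{llll}\hline
T & \mbox{$P$ is contained in} & r & d \\ \hline
\Alt_6 & \Alt_5 & 3 & 3 \\
\Alt_8 & \Alt_7 & 2 & 8 \\
\UU_3(3) & \LL_2(7) & 3 & 9 \\
\UU_3(5) & \Alt_7 & 5 & 25 \\
\UU_4(2) & 2^4{:}\Alt_5 \mbox{ or } \Sym_6 & 3 & 9 \\
\UU_4(3) & \LL_3(4) \mbox{ or } \Alt_7 & 3 & 81 \\
\UU_5(2) & \LL_2(11) & 3 & 81 \\
\UU_6(2) & {\rm M}_{22} & 3 & 81 \\
\Sp_6(2) & \Sym_8 & 3 & 9 \\
{\rm PSp}_4(q_1),\ q_1 \geqs 5 \mbox{ odd} & \LL_2(q_1^2).2, \mbox{ or } \Alt_7 \mbox{ if } q_1=7 & p & q_1^2 \\
\Sp_4(q_1),\ q_1 \geqs 4 \mbox{ even} & \LL_2(q_1^2).2 & 3 & (q_1^2-1)_3 \\
\O_{2m+1}(q_1),\ m \geqs 4 \mbox{ even} & N_T(\O_{2m}^-(q_1)) & r_m & (q_1^m-1)_r \\
\PO_{2m}^+(q_1),\ m \geqs 4 \mbox{ even} & N_T(\O_{2m-1}(q_1)) & r_m & (q_1^m-1)_r \\
\O_8^+(2) & 2^6{:}\Alt_8 \mbox{ or } \Alt_9 & 5 & 5 \\ \hline
\end{array}
\]}
\caption{Proper full subgroups}\label{tab:full}
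\end{table}

Dickson's list of subgroups gives a little more for $\LL_2(q_1)$.

\begin{lem}\label{l:dickson}
Suppose $P < T = \LL_2(q_1)$, where $q_1 \geqs 4$, and every odd prime in $\pi(T)$ divides $|P|$. Then either $q_1 = 9$ and $P \cong \Alt_5$, or $q_1$ is a Mersenne prime and $|P|$ is odd.
\end{lem}

A factorization of an almost simple group is \emph{core-free} if neither factor contains the socle. The following is a consequence of \cite[Theorem 1.1]{BP}.

\begin{thm}[Baddeley and Praeger]\label{t:BP}
Let $XY$ be a core-free factorization of an almost simple group with socle $T$, where $X \cap T$ and $Y \cap T$ are full. Then $T$ occurs in one of the pairs
\begin{equation}\label{e:pairs}
(T,S) = (\Alt_6,\Alt_5),\ ({\rm M}_{12},{\rm M}_{11}),\ (\Sp_4(2^e),\LL_2(4^e)),\ (\PO_8^+(q_1),\O_7(q_1)).
\end{equation}
Moreover, $X \cap T$ and $Y \cap T$ are almost simple with socle $S$, unless $T = {\rm M}_{12}$ and one of them is $\LL_2(11)$, or $T = \O_8^+(2)$ and both have index divisible by $5$.
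\end{thm}

The next statement combines Lemmas 2.3 and 2.5 of \cite{GLX2}.

\begin{lem}\label{l:sym}
Suppose $XY$ is a factorization of $\Sym_t$ with $t \geqs 2$, or of $\Alt_t$ with $t \geqs 3$. Then $X$ or $Y$ is transitive. If $t \geqs 7$ and $X$, $Y$ have the same set of nonabelian composition factors, then both contain $\Alt_t$.
\end{lem}

\subsection{Nonabelian chief factors}\label{ss:nonab}

Call a nonabelian simple chief factor $T$ of $H$ \emph{isolated} if it is not isomorphic to a section of $C_H(T)$. Fix such a factor and use bars for images in the almost simple group $H/C_H(T)$. A subgroup $X \leqs H$ covers $T$ if and only if $T \leqs \bar X$, which holds if and only if $T$ is a composition factor of $X$. Since $A \cong B$, either both $A$ and $B$ cover $T$, or
\begin{equation}\label{e:cf}
\mbox{$\bar H = \bar A\bar B$ is core-free, and $|T:\bar A \cap T|$, $|T:\bar B \cap T|$ divide $k$.}
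\end{equation}
We say that $T$ is \emph{rigid} if no almost simple group with socle $T$ has a core-free factorization in which both factors meet $T$ in subgroups of index dividing $k$. Every subgroup of $T$ of index dividing $k$ is full if
\begin{equation}\label{e:star}
|H|_r < |T|_r^3 \quad \mbox{for all } r \in \pi(T).
\end{equation}
So if \eqref{e:star} holds, then $T$ is rigid unless it occurs in \eqref{e:pairs}.

\begin{lem}\label{l:rigid}
Let $T$ be an isolated chief factor of $H$.
\begin{itemize}
\item[{\rm (i)}] If $T$ is rigid, then $A$, $B$ and $C$ cover $T$, and $k^2$ divides $|H|/|T|$.
\item[{\rm (ii)}] If $T = K/Z(K)$ for a quasisimple normal subgroup $K$ of $H$, then \eqref{e:cf} holds. In particular, $T$ is not rigid.
\end{itemize}
\end{lem}

\begin{proof}
In (i), rigidity excludes \eqref{e:cf}, so $A$ and $B$ cover $T$. The same argument applied to $B = CC^g$ shows that $C$ covers $T$, and $|H:C| = k^2$. In (ii), a subgroup covering $T$ contains $K$, and $K$ is its only component of this isomorphism type. If $A$ and $B$ covered $T$, we would get $K^g = K$, contrary to Lemma \ref{l:norm}(ii).
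\end{proof}

\begin{lem}\label{l:exc}
Suppose \eqref{e:cf} holds, and $\bar A \cap T$, $\bar B \cap T$ are almost simple with socles $S_A \cong S_B \cong S$, where $(T,S)$ is in \eqref{e:pairs}. Then $C_A(S_A)^g \ne C_B(S_B)$. In particular, $S$ is isomorphic to a section of $C_H(T)$.
\end{lem}

\begin{proof}
Suppose $C_A(S_A)^g = C_B(S_B)$ and set $X = B/C_B(S_B)$. This is an almost simple group with socle $S$, and it is the product of the images of $C$ and $C^g$.

First assume $T \ne {\rm M}_{12}$. Let $r = r_4$ if $T$ is orthogonal and $r=3$ otherwise, so $|T|_r = |S|_r^2$. The index $|\bar B:\bar C|$ is a multiple of $|\bar B:\bar A \cap \bar B| = |\bar H:\bar A|$, and hence of $|S|_r$. As $C_{{\rm Aut}(T)}(S)$ is a $2$-group, the image of $C$ in $X$ has index divisible by $|S|_r$. The same holds for the image of $C$ in $A/C_A(S_A)$, and so for the image of $C^g$ in $X$. Therefore $|S|_r^2$ divides $|X|$, contrary to \eqref{e:out}.

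If $T = {\rm M}_{12}$, then $\bar H = T$ and $X = {\rm M}_{11}$. The same reasoning places both images in subgroups of index $12$. These are conjugate in $X$, which is impossible in a factorization.

For the last assertion, if $S$ is not a section of $C_H(T)$, then $A$ and $B$ each have a unique chief factor isomorphic to $S$, so $C_A(S_A)^g = C_B(S_B)$.
\end{proof}

\begin{cor}\label{c:as}
The group $H_0$ is not almost simple.
\end{cor}

\begin{proof}
Otherwise its socle $T$ is an isolated chief factor with $C_H(T)$ soluble. By \cite[Corollary 3.4]{GLX2}, applied to the $2$-arc-transitive group $G_0$, both $A_0$ and $B_0$ are almost simple with socle $S$, where $(T,S)$ is in \eqref{e:pairs}. This contradicts Lemma \ref{l:exc}.
\end{proof}

\subsection{Abelian chief factors}

Fix a chief series of $H$. An abelian factor in this series is \emph{active} if $H^{\infty}$ acts nontrivially on it.

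\begin{lem}\label{l:active}
Suppose $H$ is insoluble and $C$ covers every nonabelian chief factor of $H$.
\begin{itemize}
\item[{\rm (i)}] Some active factor is not covered by $A$.
\item[{\rm (ii)}] If $H^{\infty}$ is irreducible on every active factor, then one of them has order dividing $k$.
\item[{\rm (iii)}] Suppose the series passes through $Q = O_r(H)$ and every active factor lies in $Q$. Let $J \trianglelefteq H$ satisfy $QH^{\infty} \leqs J \leqs QC$, and assume $J$ is irreducible on every active factor. If $V$ is the only active factor of order $|V|$, then $A$ covers $V$.
\end{itemize}
\end{lem}

\begin{proof}
Since $H^{\infty} \not\leqs A$, there is a factor $N_1/N_2$ with $H^{\infty} \leqs AN_1$ and $H^{\infty} \not\leqs AN_2$. It is not covered by $A$, so it is abelian. If it were centralized by $H^\infty$, then taking derived subgroups in $H^{\infty}N_1 = (A \cap H^{\infty}N_1)N_1$ would give $H^\infty \leqs AN_2$. This proves (i). In (ii), $A$ is irreducible on $N_1/N_2$, so $A \cap N_1 \leqs N_2$ and $|N_1/N_2|$ divides $k$.

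For (iii), suppose $A$ does not cover $V = Q_1/Q_2$, so $A \cap Q_1 \leqs Q_2$. The group $Y = B \cap AQ_1$ is transitive on the cosets of $AQ_2$ in $AQ_1$, which we identify with $V$. This action is affine, $Y \cap Q$ acts by translations and $C$ fixes $0$.

If $Y \cap Q$ acted trivially, then the normal subgroup $Y \cap J = (C \cap J)(Y \cap Q)$ would fix $0$ and hence act trivially, which is false since $V$ is active. By irreducibility, $Y \cap Q$ induces every translation, so $V$ is a $C$-composition factor of $B \cap Q$. It follows that $B$ has an abelian chief factor of order $|V|$ on which $B^{\infty}$ acts nontrivially. The isomorphic group $A$ has no such factor, a contradiction.
\end{proof}

\subsection{Subgroups of classical groups}

From here to the end of Section \ref{s:local}, $G_0$ is unitary or orthogonal as in Theorem \ref{t:main}, with natural module $V$ and $q = p^f$. By Lemma \ref{l:basic}(v), $G_0$ is not $\UU_3(3)$, $\UU_4(2)$, $\UU_4(3)$, $\UU_6(2)$ or $\O_8^{\pm}(2)$.

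We use Aschbacher's theorem \cite{Asch}, with the descriptions in \cite[Chapter 4]{KL}. If $G_0 = \PO_8^+(q)$ and $G$ involves triality, we use \cite{K} instead (see also \cite[Table 8.50]{BHR}). Corollary \ref{c:as} eliminates the collection $\mathcal{S}$, the type $G_2(q)$, and all of $\mathcal{C}_5$ except the types $\GU_3(2)$ and $\OO_4^+(q)$.

The stabilizer of a decomposition with summands of type $\GU_2(2)$, $\OO_3(3)$ or $\OO_4^+(2)$ is not maximal, since it preserves a finer decomposition. Nor is it maximal for summands of type $\OO_2^+(2)$ or $\OO_2^+(3)$, where it preserves a subspace or a pair of subspaces. Similarly, $\OO_3(3) \otimes \OO_4^+(3)$ lies in $\OO_4^+(3) \wr \Sym_3$. The remaining types are listed in Table \ref{tab:types}, where $\ell$ is a prime and a dagger marks the types that require triality.

\begin{table}
{\small
\[
\begin{array}{cl}\hline
\mbox{Section} & \mbox{Type of $H$} \\ \hline
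\ref{s:red} & \mathcal{C}_1,\ \OO_{n/2}(q)^2 \mbox{ (non-isometric summands)},\ P_{1,3,4}^{\dagger} \\
\ref{s:tori} & \GU_1(q) \wr \Sym_n,\ \OO_2^{\e}(q) \wr \Sym_t,\ \GU_1(q^n),\ \OO_2^-(q^2)^{2\,\dagger} \\
\ref{s:comp} & \GL_{n/2}(q^2),\ \GU_m(q^{\ell})\ (m \geqs 2),\ \GL^{\e}_{n/2}(q),\ \OO_m^{\e}(q^{\ell}) \mbox{ (not $\OO_4^+$)}, \\
 & \mathcal{C}_4,\ \GL_1^{\e}(q) \times \GL_3^{\e}(q)^{\dagger} \\
\ref{s:wr} & \GU_m(q) \wr \Sym_t\ (m \geqs 2),\ \OO^{\e}_m(q) \wr \Sym_t\ (m \geqs 3),\ \mathcal{C}_7, \\
 & \OO_4^+(q^{\ell}),\ \OO_4^+(q) \mbox{ in } \UU_4(q) \\
\ref{s:local} & \OO_1(p) \wr \Sym_n,\ \mathcal{C}_6,\ \GU_3(2) \mbox{ in } \UU_3(2^{\ell}),\ 2^{3+6}.\LL_3(2)^{\dagger} \\ \hline
\end{array}
\]}
\caption{The vertex stabilizers to be considered}\label{tab:types}
\end{table}

\section{Reducible subgroups}\label{s:red}

\begin{thm}\label{t:red}
The group $H_0$ is neither a subspace stabilizer nor a parabolic subgroup of type $P_{1,3,4}$.
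\end{thm}

If $H_0$ is the stabilizer of a subspace, we write $U_x$ for the subspace corresponding to a vertex $x$.

\begin{lem}
The group $H_0$ is not the stabilizer of a totally singular subspace, nor of type $P_{1,3,4}$.
\end{lem}

\begin{proof}
Suppose $U_v$ is totally singular, so $H_0$ induces at least $\SL(U_v)$. The subspaces $U_v \cap U_u$ and $U_v \cap U_w$ have the same dimension and are fixed by $A_0$ and $B_0$ respectively, so they are zero by Lemma \ref{l:basic}(iii). In the same way, $U_v \cap U_w^{\perp}$ is $0$ or $U_v$.

In the first case $U_v$ and $U_w$ are opposite. As $G_0$ is transitive on ordered opposite pairs of vertices, we get $w \to v$, which is absurd. In the second case $U_v+U_w$ is totally singular. Its stabilizer in $G_0$ contains $B_0$ and an element mapping $U_v$ to $U_w$, contrary to Lemma \ref{l:norm}(i).

Now let $H_0$ be of type $P_{1,3,4}$, with Levi root system $\{\pm\alpha_2\}$. The arcs correspond to a double coset, and we take its minimal representative $x$ in the Weyl group. If $x$ moves $\alpha_2$, then the images of both $A_0$ and $B_0$ in the Levi quotient are Borel subgroups, contrary to Lemma \ref{l:basic}(iii). So $x$ lies in the stabilizer $W(A_1)^3$ of $\alpha_2$. Then $x^2=1$, and again $w \to v$.
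\end{proof}

\begin{lem}
The group $H_0$ is not the stabilizer of a nondegenerate subspace or a nonsingular $1$-space.
\end{lem}

\begin{proof}
Suppose it is. Let $m = \dim U_v \leqs n/2$ and put $X_x = U_x^{\perp}$. If $G_0$ is orthogonal and $m=1$, then Witt's lemma gives an isometry interchanging $U_v$ and $U_w$. Multiplying by an isometry of a nondegenerate plane in $(U_v+U_w)^{\perp}$, we may assume that it lies in $\O(V)$, and so $w \to v$. In all other cases $H_0$ induces the full isometry group on $X_v$.

The proper subspaces $X_u \cap X_v$ and $X_v \cap X_w$ of $X_v$ are isometric via $g$. By Witt's lemma and Lemma \ref{l:basic}(iii), they are zero. Thus $m = n/2$, so $G_0$ is orthogonal and $U_v$, $X_v$ are not isometric. We choose the notation so that $X = X_v$ has minus type if $m$ is even. As before, $U_v \cap U_w = 0$.

The subspaces $Y = U_u \cap X$ and $Y' = U_w \cap X$ have the same dimension $d<m$. If $d=0$, then $U_w$ is the graph of a $B_0$-isomorphism from $U_v$ to $X$. Hence $\O(X)$ acts semiregularly on the out-neighbours of $v$, and $|\O(X)|$ divides $k$. This is impossible, since $|\O(X)|_p^3 > |H|_p$. So $d>0$, and $\OO(X)$ is the product of the stabilizers of $Y$ and $Y'$. Taking perpendicular spaces in $X$ if necessary, we may assume $d \leqs m/2$.

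Let $(Y_1,Y_2)$ be one of $(Y,Y')$, $(Y,Y'^{\perp})$ and $(Y^{\perp},Y')$. Then $\dim (Y_1^h \cap Y_2)$ is independent of $h \in \OO(X)$, and we claim that it is zero. If not, then $Y_1+Y_2$ and $(Y_1 \cap Y_2)^{\perp}$ are proper subspaces of $X$. Their complement contains an affine subspace of codimension $2$, and hence a nonsingular vector $a$. (If the quadratic form vanished on this affine subspace, its direction would be totally isotropic, and totally singular for $q>2$. This forces $m=4$ and $q=2$, which has been excluded.) The reflection $h$ in $a$ gives $Y_1^h \cap Y_2 = Y_1 \cap Y_2 \cap a^{\perp}$, which has smaller dimension. The claim follows.

By Witt's lemma, the quadratic form takes no common value on the nonzero vectors of $Y_1$ and $Y_2$. If $d \geqs 3$, then $Y$ and $Y'$ both contain singular vectors. If $d=1$, then the form takes every value on the nonzero vectors of $Y'^{\perp}$. So $d=2$, one of $Y$, $Y'$ is totally singular and the other is anisotropic. Then $m \geqs 5$, and the perpendicular space of the anisotropic plane contains a singular vector. This is a contradiction.
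\end{proof}

\section{Normalizers of maximal tori}\label{s:tori}

\begin{thm}\label{t:tori}
The group $H$ is not of type $\GU_1(q) \wr \Sym_n$, $\OO_2^{\e}(q) \wr \Sym_t$, $\GU_1(q^n)$ or $\OO_2^-(q^2)^2$.
\end{thm}

For type $\GU_1(q^n)$, let $r$ be a primitive prime divisor of $q^{2n}-1$. Then $H_0$ has a unique subgroup of order $r$, and it lies in $A_0$ since $|H_0|$ divides $|A_0|^2$. This contradicts Lemma \ref{l:norm}(ii).

In the other cases, write $G_0 = O^{p'}(\mathbf{G}_{\sigma})$, where $\mathbf{G}$ is an adjoint algebraic group and $\sigma$ is a Frobenius map. Then $H_0 = N_{G_0}(\mathbf{T})$ for a maximal torus $\mathbf{T}$ which is a Sylow $\Phi_d$-torus, with $d \in \{1,2,4\}$. Set $M = \mathbf{T} \cap G_0$ and $W = H_0/M$, and let $X$ and $Y$ be the images of $A_0$ and $B_0$ in $W$. Then $W = XY$, and $X$, $Y$ have the same nonabelian composition factors.

\begin{lem}\label{l:torus}
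We have $M \cap M^g = 1$. Consequently, $Z = (M \cap A)^g$ maps isomorphically onto an abelian normal subgroup of $Y$.
\end{lem}

\begin{proof}
The group $K = M \cap M^g$ is normal in $B_0$. Both $\mathbf{T}$ and $\mathbf{T}^g$ are Sylow $\Phi_d$-tori of the connected reductive group $\mathbf{C} = C_{\mathbf{G}}(K)^0$, so they are conjugate under $\mathbf{C}_{\sigma}$ by \cite[Theorem 25.11]{MT}. Since $\mathbf{C}_{\sigma} = \mathbf{T}_{\sigma}O^{p'}(\mathbf{C}_{\sigma})$, there exists $y \in C_{G_0}(K)$ with $\mathbf{T}^y = \mathbf{T}^g$. Then $v^y = w$, so $K=1$ by Lemma \ref{l:norm}(i).
\end{proof}

This disposes of type $\OO_2^-(q^2)^2$. Here $W$ is a $2$-group, so $A_0$ is a $2$-group, whereas $H_0$ is not.

\begin{lem}
The group $H$ is not of type $\GU_1(q) \wr \Sym_n$.
\end{lem}

\begin{proof}
Here $W = \Sym_n$ and $|M| = (q+1)^{n-1}/(n,q+1)$. If $n=3$ or $4$, then Lemma \ref{l:torus} gives $|A_0| \leqs 18$ or $96$ respectively. Since $|H_0| \leqs |A_0|^2$, we get $q \leqs 11$ or $q \leqs 9$. Then $|\O|<10^{10}$, contrary to Lemma \ref{l:basic}(v).

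Let $n \geqs 5$. We claim that $Y$ is almost simple. For $n \geqs 7$ this follows from Lemma \ref{l:sym}, so let $n \in \{5,6\}$. Suppose $|Y|$ is prime to $5$. Then so is $|M \cap A|$, whence $|A_0|_5 \leqs 5$ and $|H_0|_5 \leqs 25$. This forces $|M|$, and therefore $|B_0|$, to be prime to $5$, which is impossible as $|H_0|$ divides $|B_0|^2$. By symmetry, $5$ divides both $|X|$ and $|Y|$. One of these orders is divisible by $15$, so both groups are insoluble and the claim follows.

Lemma \ref{l:torus} now gives $M \cap A = 1$, so $|M|$ divides $k$. As $k^2$ divides $|H_0|$, we deduce that $(q+1)^{n-2}$ divides $n!$, which is false.
\end{proof}

\begin{lem}
The group $H$ is not of type $\OO_2^{\e}(q) \wr \Sym_t$.
\end{lem}

\begin{proof}
Let $V = V_1 \perp \cdots \perp V_t$ be the decomposition fixed by $H_0$, so $t \geqs 4$ and $q-\e \geqs 3$. We have $W = N{:}\Sym_t$, where $N = 2^{t-1}$ is the even-weight module. An element of $N$ records the summands on which its lifts act as reflections. Also $|M| = (q-\e)^t/(4,q^t-\e^t)$, and $|H|$ divides $2^t(q-\e)^t\,t!\,f$, multiplied by $3$ if $t=4$.

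Suppose $r$ is an odd prime dividing $q-\e$, and put $x = (q-\e)_r \geqs rf_r$. An abelian $r$-subgroup of $W$ has order at most $r^{t/r}$, so $k_r \geqs x^tr^{-t/r}$ by Lemma \ref{l:torus}. Then
\[
x^{2t} \leqs k_r^3 \leqs |H|_r \leqs x^{t+1}r^{(t-1)/2},
\]
which is false. Hence $q-\e = 2^j$ with $j \geqs 2$, and $f=1$ unless $q=9$. Since $|M|/|Z|$ divides $k$, we obtain
\begin{equation}\label{e:Z}
|Z|^3 \geqs 2^{(2j-1)t-6}/(f\,(t!)_2).
\end{equation}
Note that $|X|$ and $|Y|$ have the same odd part, so both are divisible by every odd prime up to $t$.

We claim that we may assume $Z$ maps onto $N$. If $t \geqs 5$, then by Lemma \ref{l:sym} and symmetry we may assume that the image of $Y$ in $\Sym_t$ is transitive. It then contains $\Alt_t$, or $\LL_2(5)$ with $t=6$. So the image of $Z$ is a submodule of $N$. It has order at least $4$ by \eqref{e:Z}, and therefore equals $N$.

Now let $t=4$. An element of order $3$ in $Y$ acts without fixed points on the Frattini quotient of $O_2(W) = 2_+^{1+4}$. The nontrivial abelian $2$-subgroups of $W$ that it normalizes are $Z(W)$ and the three images of $N$ under triality. By \eqref{e:Z}, $Z \ne 1$. If $|Z|=2$, then $j=2$ and $|M:M \cap A| = 32$. As $|H|$ divides $2^{15}3^2$, we get $k=32$ and $X=W$, so $W$ centralizes $M \cap A$. But $W$ fixes no nontrivial element of a maximal torus of the adjoint group. Thus $|Z|=8$, and the claim follows after twisting by a triality automorphism.

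A lift $z \in \O(V)$ of a nontrivial element of $Z$ satisfies $z^2 = \pm1$ and acts as a reflection on some $V_i$, so $z^2=1$. Since $Z \leqs M^g$, it acts as $\pm 1$ on each $V_i^g$. Comparing orders, $Z$ is the group of all such sign changes modulo scalars.

Let $z_i$ act as $-1$ on $V_i^g$ and trivially on its complement. Its $(-1)$-eigenspace is $2$-dimensional, so it acts as a reflection on exactly two of $V_1,\ldots,V_t$. Regard this pair as an edge. The resulting graph has $t$ vertices and $t$ edges. It is connected since the $z_i$ generate $N$, and all its degrees are even since $z_1\cdots z_t = -1$. So it is a $t$-cycle, and it is invariant under $B_0$. This is impossible, because $Y$ is insoluble if $t \geqs 5$ and has order divisible by $3$ if $t=4$.
\end{proof}

\section{Subgroups with a normal component}\label{s:comp}

\begin{thm}\label{t:comp}
The group $H$ is not one of the types assigned to this section in Table \ref{tab:types}.
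\end{thm}

\begin{lem}
The conclusion to Theorem \ref{t:comp} holds if $H \not\in \mathcal{C}_4$.
\end{lem}

\begin{proof}
Here $K = H^{\infty}$ is quasisimple, $T = K/Z(K)$ is a classical group other than $\O_8^+(2)$, and $C_H(T)$ is soluble. By Lemma \ref{l:rigid}(ii), Theorem \ref{t:BP} and Lemma \ref{l:exc}, it suffices to show that every subgroup $P \leqs T$ of index dividing $k$ is full. Now $|H|/|T|$ divides $z|{\rm Out}(T)|$, where $z$ is as follows:
\[
\begin{array}{ccccc}\hline
\GL_{n/2}(q^2) & \GU_m(q^{\ell}) & \GL_{n/2}^{\e}(q) & \OO_m^{\e}(q^{\ell}) & \GL_1^{\e}(q) \times \GL_3^{\e}(q) \\
2(q-1) & 2(q^{\ell}+1)/(q+1) & q-\e & 2 & 6(q-\e)^2 \\ \hline
\end{array}
\]
In the first four cases $z$ divides $|T|$, so \eqref{e:star} follows from \eqref{e:out}. In the last case, the same reasoning shows that every prime in $\pi(T) \setminus \{3\}$ divides $|P|$. A $3'$-subgroup of $\LL_3^{\e}(q)$ whose order is not coprime to $q^2+\e q+1$ is cyclic of odd order, so $3$ divides $|P|$ as well.
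\end{proof}

\begin{lem}
If $H \in \mathcal{C}_4$, then $H$ is of type $\OO_3(q) \otimes \OO_4^+(q)$.
\end{lem}

\begin{proof}
Suppose otherwise. Write $V = V_1 \otimes V_2$, with dimensions $n_1 \leqs n_2$, and let $L_1 \times T$ be the corresponding product of projective classical groups in $H_0$. If $n_1=n_2$, then $H$ is of type $\OO_m^+(q) \otimes \OO_m^-(q)$ with $q$ odd, and we take $T = \PO_m^-(q)$. In every case $T$ is simple and isolated, so \eqref{e:cf} holds.

First assume $n_1<n_2$. Then $|H|/|T|$ divides $z|{\rm Out}(T)|$, where $z$ is the order of the projective similarity group of $V_1$. Here $z$ divides $|T|$, except possibly when $T = \O_{n_1+1}(q)$ with $n_1 \geqs 4$ even, in which case $z$ divides $2|T|$ and $2|{\rm Out}(T)|_2<|T|_2$. So \eqref{e:star} holds. Orthogonal tensor factors only occur for odd $q$, so $T \ne \O_8^+(2)$. By Theorem \ref{t:BP} and Lemma \ref{l:exc}, there is a pair $(T,S)$ in \eqref{e:pairs} with $S$ a section of $L_1$. The only possibility is $T = \PO_8^+(q)$ and $L_1 = \O_7(q)$.

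In this case $S_A \leqs A$ and $S_B \leqs B$, because $A \cap T$ and $B \cap T$ are full. Two stabilizers of $1$-spaces do not give a factorization, so we may assume $S_A$ is irreducible on $V_2$. Then $S_A^g$ has $8$-dimensional composition factors on $V$, so it does not lie in $L_1$ and does not centralize $S_B$. Since $S_A^g$ and $S_B$ are minimal normal subgroups of $B$, they are equal. This contradicts Lemma \ref{l:exc}.

Now assume $n_1=n_2=m$ and let $r$ be a primitive prime divisor of $p^{fm}-1$. Then $|H|_r = |T|_r$, so $r$ divides both $|\bar A \cap T|$ and $|\bar B \cap T|$. By \cite[Theorem A]{LPS1}, every core-free factorization of an almost simple group with socle $\PO_m^-(q)$, where $q$ is odd and $m \geqs 4$, has a factor of order prime to $r$, unless $(m,q) = (4,3)$. In that case $T = \Alt_6$ and the odd part of $|H|$ is $3^4\cdot 5$, so both intersections are isomorphic to $\Alt_5$. Since $C_H(T)$ is soluble, Lemma \ref{l:exc} again gives a contradiction.
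\end{proof}

\begin{lem}
The group $H$ is not of type $\OO_3(q) \otimes \OO_4^+(q)$.
\end{lem}

\begin{proof}
Here $q \geqs 5$ is odd and $H^{\infty} = K_1 \times K_2 \times K_3$, where $K_i \cong T = \LL_2(q)$ and $K_1$ acts on the $3$-dimensional factor. The order of $H$ divides $16f|T|^3$.

The involutions of $H^{\infty}$ whose lifts have nonzero trace on $V$ are those in $K_1$. The elements of order $p$ with Jordan form $(J_2^6)$ are those in $K_2 \cup K_3$. Hence $K_1$ and $K_2K_3$ are weakly closed. Since $N_G(K_2)$ is of type $\Sp_2(q) \otimes \Sp_6(q)$, maximality implies that $H$ interchanges $K_2$ and $K_3$, and we may assume that $A$ does. So $A$ contains no $K_i$.

Let $P_i$ be the projection of $A \cap H^{\infty}$ to $K_i$, noting that $P_2 \cong P_3$. If $P_2 = K_2$, then $k$ is divisible by $d|T|$, where $d$ is the index of a proper subgroup of $T$. This is impossible as $d^3>16f$. So every $P_i$ is proper, and $|K_1:A \cap K_1||T:P_2|^2$ divides $k$. Thus $|P_2|$ is divisible by every odd prime in $\pi(T)$, and it is even because $|T|_2^3>16f_2$. By Lemma \ref{l:dickson}, $q=9$ and $P_2 \cong \Alt_5$.

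Now $k_3 \leqs 9$, so $A \cap K_1$ contains a Sylow $3$-subgroup $R$ of $K_1$, and $R \trianglelefteq A$. The nontrivial elements of $R^g$ have Jordan form $(J_3^4)$, which does not occur in $K_2K_3$. So $R^g$ projects onto a nontrivial $3$-subgroup of $K_1$ normalized by $B$. Therefore both $A$ and $B$ normalize Sylow $3$-subgroups of $K_1$, contrary to Lemma \ref{l:basic}(iii).
\end{proof}

\section{Wreath products}\label{s:wr}

\begin{thm}\label{t:wr}
The group $H$ is not one of the types assigned to this section in Table \ref{tab:types}.
\end{thm}

\begin{lem}\label{l:wr1}
The conclusion to Theorem \ref{t:wr} holds unless $H_0$ stabilizes an orthogonal decomposition with summands of type $\OO_4^+(q)$, $\GU_2(3)$ or $\GU_3(2)$.
\end{lem}

\begin{proof}
Outside the stated cases, $H$ has a normal subgroup $E = K_1 \cdots K_t$, where $t \geqs 2$ and the $K_i$ are components with the same simple quotient $T$, a classical group over $\mathbb{F}_{p^e}$. The kernel of the action of $H$ on the $K_i$ is soluble modulo $E$. Moreover,
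\begin{equation}\label{e:order}
|H| \mbox{ divides } (c|T|)^t\,t!\,2e,
\end{equation}
where $c = (q+1)(m,q+1)$ if the factors are of type $\GU_m(q)$, and $c$ divides $8$ otherwise. Let $P_1,\ldots,P_t \leqs T$ be the projections of $A \cap E$, so $\prod_i|T:P_i|$ divides $k$. We start with three observations.

(a) \emph{$E$ is weakly closed, so $E \not\leqs A$.} Suppose $E^y \leqs H$. Assume that $j$ of its components permute the $K_i$ nontrivially, and that their product has $o$ orbits. Then $4^j \leqs 2^{t-o}$. The other $t-j$ components lie in $E$ and centralize this product, so $t-j \leqs o$. Hence $j=0$ and $E^y=E$.

(b) \emph{The $P_i$ are not all proper and full.} Suppose they are, and take $r$ and $d$ from Table \ref{tab:full}. If $T \ne \Alt_8$, then $r$ is odd and $d \geqs rc_re_r$. So $k_r^3 \geqs d^{3t} \geqs (rc_re_r|T|_r)^t$, contrary to \eqref{e:order}. If $T = \Alt_8$, then $H \leqs \Sym_8 \wr \Sym_t$ and $k_2^3 \geqs 2^{9t} > |H|_2$.

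(c) \emph{$|T|^{\lceil t/2 \rceil}$ does not divide $k$.} Indeed, there is an odd prime $r \in \pi(T)$ not dividing $c$, and $|T|_r^{t/2} \geqs (re_r)^{t/2} > (t!\,e)_r$.

\vspace{2mm}
\noindent \emph{Case 1. $H \in \mathcal{C}_2 \cup \mathcal{C}_7$ is transitive on the $K_i$.}
\vspace{2mm}

The induced group is $\Sym_t$ or $\Alt_t$, so we may assume $A$ is transitive. The $P_i$ are then isomorphic. If $P_1 = T$, then the image of $A \cap E$ in $T^t$ is a product of diagonal subgroups of equal length, which contradicts (a) or (c). By (b), some $r \in \pi(T)$ does not divide $|P_1|$, and \eqref{e:order} gives
\[
|T|_r^{2t} \leqs c_r^t\,(t!\,2e)_r.
\]
This is false for odd $r$, since $c_r \leqs |T|_r$ and $re_r \leqs |T|_r$. If $r=2$ and $|T|_2 \geqs 8$, it is false since $c_2 \leqs 2|T|_2$ and $4e_2 \leqs |T|_2$. Finally, if $|T|_2=4$, then $T = \LL_2(q_1)$ and $q_1$ is neither $9$ nor a Mersenne prime, so Lemma \ref{l:dickson} gives a contradiction.

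\vspace{2mm}
\noindent \emph{Case 2. The remaining groups.}
\vspace{2mm}

Here $t=2$. Either $H$ is of type $\OO_4^+(q^{\ell})$ or $\OO_4^+(q)$, or $H \in \mathcal{C}_7$ fixes two tensor factors of even dimension $m \geqs 4$ (see \cite[Section 4.7]{KL}). In each case $|H|_r<|T|_r^3$ for all $r \in \pi(T)$, except possibly for $r=2$ when $T = \LL_2(q_1)$.

If $q_1$ is a Mersenne prime, then $G_0 = \UU_4(q)$, $q_1=q$ and $|H|$ divides $16|T|^2$. A projection of odd order would then force $q=7$, which is excluded by Lemma \ref{l:basic}(v). In view of Lemma \ref{l:dickson}, both $P_1$ and $P_2$ are full in all cases.

By (a), (b) and (c), $A$ contains exactly one of the components, say $K_1$, and it has only one composition factor isomorphic to $T$. The same applies to $B$, so $K_1^g \in \{K_1,K_2\}$. Both $A$ and $B$ normalize each $K_i$, so $K_1$ and $K_1^g$ are normal in $H$. This contradicts Lemma \ref{l:norm}(ii).
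\end{proof}

For the rest of this section, $H_0$ stabilizes $V = V_1 \perp \cdots \perp V_t$, where $\dim V_i = m$ and the summands are of type $\OO_4^+(q)$ with $q \geqs 3$, $\GU_2(3)$ or $\GU_3(2)$. We replace subgroups of $G_0$ by their preimages in $\O(V)$ or ${\rm SU}(V)$. Then $H_0$ has a normal subgroup $E$ which is a central product of \emph{factors} $K_i$. There are $2t$ factors $\SL_2(q)$ in the orthogonal case, and $t$ factors $\SL_2(3)$ or ${\rm SU}_3(2)$ in the unitary cases. Put $F_i = F^*(K_i)$, so $F_i$ is $K_i$, $Q_8$ or $3^{1+2}$.

\begin{lem}\label{l:block}
Neither $A_0$ nor $B_0$ contains one of the groups $F_i$.
\end{lem}

\begin{proof}
Suppose $F = F_i \leqs B_0$, where $[V,F] = V_1$. An element $x \in B_0$ with $\dim[V,x] \leqs m$ that moves one of the spaces $V_j^g$ must be an involution. Since $F$ is generated by elements of order greater than $2$, it fixes every $V_j^g$. So $V_1$ is the orthogonal sum of the subspaces $[V_j^g,F]$. As $V_1$ has no proper nonzero nondegenerate $F$-submodule, $V_1 = V_j^g$ for some $j$.

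Let $U$ be the sum of the summands common to the two decompositions. Then $0 \ne U \ne V$ and $B_0$ fixes $U$. Since $H_0$ induces $\Sym_t$ on the summands, some element of $H_0g$ also fixes $U$. This contradicts Lemma \ref{l:norm}(i).
\end{proof}

By Lemma \ref{l:sym}, we may assume that $A_0$ is transitive on the summands. So each of its orbits on the factors has length at least $t$.

\begin{lem}
The group $H$ is not of type $\OO_4^+(q) \wr \Sym_t$ with $q \geqs 4$.
\end{lem}

\begin{proof}
Put $T = \LL_2(q)$. The order of $H$ divides $(8|T|^2)^t\,t!\,f$, multiplied by $3$ if $t=2$. Hence
\begin{equation}\label{e:kr}
k_r<|T|_r^t \quad \mbox{for every odd } r \in \pi(T).
\end{equation}
So each projection $P_i \leqs T$ of $A_0 \cap E$ has order divisible by all these primes, and the proper ones are given by Lemma \ref{l:dickson}. By Lemma \ref{l:block}, the coordinates with $P_i = T$ are linked in diagonal subgroups of length at least $2$, so each contributes at least $|T|_r^{1/2}$ to $k_r$.

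If no $P_i$ has odd order, it follows that $k_3 \geqs |T|_3^t$, contrary to \eqref{e:kr}. Otherwise $q$ is a Mersenne prime, $|T|_2 \geqs 8$ and $k_2 \geqs |T|_2^{3t/2}$. Then $k_2^3>(16|T|_2^2)^t>|H|_2$.
\end{proof}

\begin{lem}
The summands are not of type $\GU_2(3)$, $\GU_3(2)$ or $\OO_4^+(3)$.
\end{lem}

\begin{proof}
In the three cases, $|H|$ divides $96^t\,t!$, $2\cdot 648^t\,t!$ and $1152^t\,t!$ respectively. (In the last case $t \geqs 3$, by Lemma \ref{l:basic}(v).) Let $R$ be the image of $A_0 \cap E$ in $\prod_i K_i/F_i$, which is $3^t$, $Q_8^t$ or $3^{2t}$. Its index divides $k$, so $|R|$ exceeds $3^{t/2}$, $8^{t/2}$ or $3^t$ respectively.

Let $R_0 = R \cap Z(Q_8)^t$ in the second case and $R_0=R$ otherwise, and let $\chi_i$ be the $i$th coordinate character of $R_0$. Suppose the nontrivial $\chi_i$ have $h$ distinct kernels. In the first and third cases, $|R| \leqs 3^h$. In the second case $|R_0| \leqs 2^h$, and $|R:R_0| \leqs 4^h$ because the $i$th coordinate of $x \in R$ is central if and only if $\chi_i(x^2)=1$. So in every case $h$ is more than half the number of factors. Hence some nontrivial $\chi_i$ has a kernel different from all the others.

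For this $i$, the irreducible $R$-module $F_i/Z(F_i)$ shares no composition factor with any other $F_j/Z(F_j)$. So the image of $A_0 \cap \prod_jF_j$ in $\prod_j F_j/Z(F_j)$ either contains $F_i/Z(F_i)$ or projects trivially onto it. In the first event, taking commutators with $A_0 \cap E$ gives $F_i \leqs A_0$, contrary to Lemma \ref{l:block}. So the projection is trivial for every factor in the $A_0$-orbit of $K_i$.

In the unitary cases we deduce that $4^t$, respectively $9^t$, divides $k$. This is impossible, as $|H|_2<2^{6t}$, respectively $|H|_3<3^{6t}$. In the orthogonal case, an orbit of length $2t$ gives $k_2 \geqs 2^{4t}$. An orbit of length $t$ contains one factor from each summand, so it has $2^{t-1}$ images under $H_0$, and then $k_2 \geqs 4^t2^{t-1}$. Either way $k_2^3 \geqs 2^{9t-3}>2^{8t-1} \geqs |H|_2$.
\end{proof}

\section{Local subgroups}\label{s:local}

\begin{thm}\label{t:local}
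The group $H$ is not one of the types assigned to this section in Table \ref{tab:types}.
\end{thm}

\begin{proof}
First suppose $H$ is of type $\GU_3(2)$, or $H \in \mathcal{C}_6$ and $n=r$ is prime. Then $H_0 = M{:}\SL_2(r)$ or $M{:}Q_8$, where $M = r^2$, and $H_0$ is transitive on the subgroups of order $r$ in $M$. As $k^2$ divides $|H_0|$, we have $k_r \leqs r$. By Lemma \ref{l:basic}(iii), the groups $A \cap M$ and $B \cap M$ do not both have order $r$, so we may assume $M \leqs A$. Then $M \ne M^g \leqs H_0$. Hence $M \cap M^{g^{-1}}$ and $M \cap M^g$ have order $r$, and they are normalized by $A_0$ and $B_0$ respectively. This contradicts Lemma \ref{l:basic}(iii).

Next suppose $H$ is any other $\mathcal{C}_6$-subgroup, or is of type $\OO_1(p) \wr \Sym_n$. Then $H$ has a unique nonabelian chief factor $T$ and a unique active factor $M$, on which $H^{\infty}$ is irreducible:
\[
\begin{array}{lll}\hline
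T & |M| & \mbox{$|H|/|T|$ divides} \\ \hline
{\rm PSp}_{2m}(r),\ r \mbox{ odd},\ m \geqs 2 & r^{2m} & 2(r-1)r^{2m} \\
\Sp_{2m}(2)',\ m \geqs 2 & 2^{2m} & 2^{2m+2} \\
\O_{2m}^+(2),\ m \geqs 3 & 2^{2m} & 2^{2m+1} \\
\Alt_n,\ n \geqs 7 & 2^{n-(2,n)} & 2^n \\ \hline
\end{array}
\]
Condition \eqref{e:star} holds unless $T$ is $\Alt_6$ or $\Alt_7$. In those two cases, a subgroup of index dividing $k$ has order divisible by $45$ or $105$ respectively, so it equals $T$. If $T = \O_8^+(2)$, then $k$ is prime to $5$. Thus $T$ is always rigid. By Lemmas \ref{l:rigid}(i) and \ref{l:active}(ii), $|M|^2$ divides $|H|/|T|$, which is false.

Finally, let $H_0 = Q.\LL_3(2)$ with $Q = 2^{3+6}$. Then $H/Q$ is $\LL_3(2) \times 3$ or $\LL_3(2) \times \Sym_3$, acting on $Q/\Phi(Q)$ as on $\mathbb{F}_2^3 \otimes \mathbb{F}_2^2$. Here $k$ divides $16$. So the images of $A$ and $B$ contain elements of order $21$, which are irreducible on $Q/\Phi(Q)$. Since $k<64$, both $A$ and $B$ contain $Q$. Then $O_2(A_0) = Q = O_2(B_0)$, contrary to Lemma \ref{l:norm}.
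\end{proof}

This proves Theorem \ref{t:main} for the classical groups.

\section{Sporadic groups}\label{s:spor}

\begin{thm}\label{t:spor}
The socle $G_0$ is not ${\rm Co}_1$, ${\rm Fi}_{24}'$, $\mathbb{B}$ or $\mathbb{M}$.
\end{thm}

Suppose otherwise. We take the maximal subgroups and their structure from \cite{ATLAS} and \cite[Chapter 5]{W}, together with \cite{DLPP,DLP} for $\mathbb{M}$. By Corollary \ref{c:as}, $H_0$ is not almost simple. If $G = {\rm Co}_1$, then Lemma \ref{l:basic}(v) eliminates $3^6{:}2.{\rm M}_{12}$ and all larger subgroups.

\subsection{Fixed subdigraphs}

Let $R$ be a nilpotent Hall subgroup of $H$ of order prime to $k$, contained in $D$. By Wielandt's conjugacy theorem and the Frattini argument, $N_G(R)$ is transitive on the $i$-arcs fixed by $R$ for each $i \leqs 3$. So the subdigraph on the fixed vertices has out-valency $k_R = |N_H(R):N_B(R)|$, and $k_R^3$ divides $|N_H(R)|$.

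\begin{lem}\label{l:sp1}
The group $H_0$ is not $[2^{30}].\LL_5(2)$, $[3^{13}].(\LL_3(3) \times 2)$ or $[2^{35}].(\Sym_5 \times \LL_3(2))$.
\end{lem}

\begin{proof}
In the first case $G = \mathbb{B}$, and we take $R \leqs D$ of order $31$. Then $N_G(R) = 31{:}15$ and $N_H(R) = 31{:}5$, so $R$ fixes only three vertices. But $u,v,w,w'$ are distinct, by Lemma \ref{l:basic}(iv).

In the second case $G_0 = {\rm Fi}_{24}'$, and we take $R \leqs D$ of order $13$, so $C_{G_0}(R) = 13 \times 3^2{:}2$. The nontrivial irreducible $\mathbb{F}_3R$-modules have dimension $3$, so $R$ centralizes a subgroup of order exactly $3$ in $O_3(H)$. Hence $K = N_{H_0}(R)$ has order $234$ and $C_K(R) = 13 \times \Sym_3$. As $|N_H(R)|$ is cube-free, $k_R=1$ and $K$ fixes $w$. Choose $y \in N_{G_0}(R)$ with $v^y=w$, so $y$ normalizes $K$. Since $C_K(R)$ is self-normalizing in $C_{G_0}(R)$, the index $|N_{G_0}(K):K|$ divides $4$. Thus $y^4$ fixes $v$, contrary to Lemma \ref{l:basic}(iv).

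In the third case $G = \mathbb{B}$ and $k$ is a power of $2$. Put $Q = O_2(H)$. Then $DQ/Q$ contains $\Alt_5 \times 7$, so $D$ has a cyclic Hall subgroup $R = R_5 \times R_7$ of order $35$. Write $n(X)$ for the number of Sylow $5$-subgroups of $X$, and set $\rho = k/k_{R_5} = n(H)/n(B)$. Fix an $R$-composition series of $Q$ refining a chief series. Then $\rho$ is the product of the orders of those factors on which $R_5$ is nontrivial and which $B$ does not cover.

Since $\rho^3 = n(H)/n(D) \leqs 2^{35}$, none of these factors is a faithful $R$-module, as such a module has order $2^{12}$. So they are all centralized by $R_7$, and $\rho$ is a power of $16$ dividing $k_{R_7}$. But $|N_G(R_7)|_2 = 2^9$, whence $\rho=1$. Therefore $B$ contains the weakly closed subgroup $O^{5'}(H)$, a contradiction.
\end{proof}

\subsection{Insoluble stabilizers}

Assume $H$ is insoluble. In five cases, the largest nonabelian composition factor $T$ is repeated. Here $E = H^{\infty} = T^t$ and $H$ induces $\Sym_t$ on the factors:
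\[
\begin{array}{lccccc}\hline
G & {\rm Co}_1 & \mathbb{B} & \mathbb{M} & \mathbb{M} & \mathbb{M} \\
E & \Alt_5^2 & \Alt_6^2 & \Alt_5^3 & \Alt_6^3 & \LL_2(11)^2 \\
k \mbox{ divides} & 20 & 24 & 120 & 720 & 4 \\ \hline
\end{array}
\]
We may assume $A$ is transitive on the factors. Since $E \not\leqs A$, the valency is divisible by $|T|$, or by $|T:P|^t$ for some $P<T$. Neither is possible.

In all other cases, the largest nonabelian composition factor is an isolated chief factor. If $H$ has a component, we consider this factor only, and it arises from a quasisimple normal subgroup. If $H$ has no component, then all its nonabelian composition factors are isolated chief factors, and we consider each of them.

\begin{lem}\label{l:sp2}
Each of these factors $T$ is rigid. In particular, $H$ has no component.
\end{lem}

\begin{proof}
By comparing orders, either \eqref{e:star} holds, or $T$ is in Table \ref{tab:spor} and every subgroup of $T$ of index dividing $k$ has order divisible by $m$. (Where two values are listed, the choice depends on $H$.) For $T \ne \Alt_6$ in the table, the lists of maximal subgroups in \cite{ATLAS} show that there is no core-free factorization in which both factors meet $T$ in subgroups of order divisible by $m$.

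So we may assume $T$ occurs in \eqref{e:pairs}. If $T = \O_8^+(2)$, then $k$ is prime to $5$ and $T$ is rigid. The other possibilities are $\PO_8^+(3)$, $\Sp_4(4)$, ${\rm M}_{12}$ and $\Alt_6$, and for ${\rm M}_{12}$ we note that $k$ divides $24$. In none of these cases is $S$ a section of $C_H(T)$, so \eqref{e:cf} fails by Theorem \ref{t:BP} and Lemma \ref{l:exc}. The first three groups only occur as components, so they are eliminated by Lemma \ref{l:rigid}(ii).

If $T = \Alt_6$, then $H_0$ is $2^{3+12}.(\LL_3(2) \times \Alt_6)$ or $2^{3+6+12+18}.(\LL_3(2) \times 3.\Sym_6)$. We have shown that $A$ covers both nonabelian factors. So $k$ is a power of $2$ and $T$ is rigid. The last assertion follows from Lemma \ref{l:rigid}(ii).
\end{proof}

\begin{table}
\[
\begin{array}{ll|ll|ll}\hline
T & m & T & m & T & m \\ \hline
\Alt_5 & 3 \mbox{ or } 5 & \LL_2(13),\ {\rm J}_2 & 7 & \UU_4(2) & 5 \\
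\Alt_6 & 15 & \LL_2(25) & 13 & \UU_4(3) & 35 \\
\Alt_7 & 15 \mbox{ or } 21 & \LL_3(3) & 26 & \UU_5(2) & 11 \\
\Alt_8 & 105 & \LL_3(5) & 62 & {\rm M}_{11},\ {\rm M}_{22} & 11 \\
\LL_2(7) & 2 \mbox{ or } 7 & \LL_5(2) & 217 & {\rm M}_{24} & 161 \\ \hline
\end{array}
\]
\caption{The factors for which \eqref{e:star} can fail in Lemma \ref{l:sp2}}\label{tab:spor}
\end{table}

\begin{lem}\label{l:sp3}
The group $H$ is soluble.
\end{lem}

\begin{proof}
Suppose not. Then $F^*(H) = Q = O_r(H)$ for some prime $r$. By Lemmas \ref{l:sp2} and \ref{l:rigid}(i), $C$ covers each nonabelian chief factor $T$, and $k^2$ divides $|H|/|T|$.

If $O_r(H_0)$ is abelian or extraspecial, then $H^{\infty}$ is irreducible on each active factor $V$, and $|V|^2$ does not divide $|H|/|T|$. (This includes the factors $2^6$ and $2^4$ in $3^{1+8}.2^{1+6}.\UU_4(2).2$ and $5^{1+4}.2^{1+4}.\Alt_5.4$.) This contradicts Lemma \ref{l:active}(ii). The remaining groups are listed in Table \ref{tab:loc}, with the orders of their active factors.

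\begin{table}
{\small
\[
\begin{array}{llll}\hline
 & G_0 & H_0 & \mbox{Active factors} \\ \hline
{\rm (a)} & {\rm Fi}_{24}' & 2^{3+12}.(\LL_3(2) \times \Alt_6) & 2^3,\,2^{12} \\
 & \mathbb{B} & 2^{9+16}.\Sp_8(2) & 2^8,\,2^{16} \\
 & \mathbb{M} & 2^{10+16}.\O_{10}^+(2) & 2^{10},\,2^{16} \\
 & \mathbb{M} & 2^{3+6+12+18}.(\LL_3(2) \times 3.\Sym_6) & 2^3,\,2^6,\,2^{12},\,2^{18} \\
{\rm (b)} & {\rm Fi}_{24}' & 2^{6+8}.(\Sym_3 \times \Alt_8) & 2^6,\,2^8 \\
 & \mathbb{B} & 2^{2+10+20}.(\Sym_3 \times {\rm M}_{22}{:}2) & 2^{10},\,2^{20} \\
 & \mathbb{M} & 2^{2+11+22}.(\Sym_3 \times {\rm M}_{24}) & 2^{11},\,2^{22} \\
 & \mathbb{M} & 2^{5+10+20}.(\Sym_3 \times \LL_5(2)) & 2^5,\,2^{10},\,2^{20} \\
 & \mathbb{M} & 5^{2+2+4}{:}(\Sym_3 \times \GL_2(5)) & 5^2,\,5^4 \\
{\rm (c)} & {\rm Fi}_{24}' & 3^{2+4+8}.(\Alt_5 \times \SL_2(3)).2 & 3^4,\,3^8 \\
 & \mathbb{M} & 3^{2+5+10}.({\rm M}_{11} \times \GL_2(3)) & 3^5,\,3^{10} \\
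 & \mathbb{M} & 3^{3+2+6+6}{:}(\LL_3(3) \times SD_{16}) & 3^3,\,3^6,\,3^6 \\
{\rm (d)} & \mathbb{M} & 5^{3+3}.(2 \times \LL_3(5)) & 5^3,\,5^3 \\
 & \mathbb{M} & 7^{2+1+2}{:}\GL_2(7) & 7^2,\,7^2 \\ \hline
\end{array}
\]}
\caption{The remaining insoluble local subgroups}\label{tab:loc}
\end{table}

In (a), parts (i) and (iii) of Lemma \ref{l:active}, with $J = QH^{\infty}$, give a contradiction.

In (b) and (c), each active factor is either irreducible for $H^\infty$, or is the tensor product of an absolutely irreducible module for $H^{\infty}$ with a $2$-dimensional irreducible module for $\Sym_3$, $\SL_2(3)$ or $SD_{16}$. In (b), $k$ is prime to $3$ because $k^2$ divides $|H|/|T|$. So $C$ covers the normal subgroup of order $3$ in $\Sym_3$. We adjoin this subgroup to $QH^{\infty}$ to form $J$, and conclude as in (a).

In (c), a Sylow $2$-subgroup of $H_0/H^{\infty}$ is semidihedral of order $16$. It is a product of Sylow $2$-subgroups of the images of $A_0$ and $B_0$, and these are isomorphic since $A_0/A_0^{\infty} \cong B_0/B_0^{\infty}$. But $SD_{16}$ is not a product of two isomorphic proper subgroups, so $k$ is odd. In the first two cases of (c), we adjoin the normal subgroup $Q_8$ to form $J$ and conclude as before. In the third case $k$ is a power of $3$, so $D$ covers $H/Q$ and $k^3$ divides $3^{17}$. Hence $A$ covers both factors of order $3^6$. It covers the factor of order $3^3$ by Lemma \ref{l:active}(iii) with $J=H$, and this contradicts Lemma \ref{l:active}(i).

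In (d), $H^\infty$ is irreducible on $Q/\Phi(Q)$ and $|H|_r = |Q:\Phi(Q)|^3$. Since $H^{\infty} \not\leqs A$, we have $A \cap Q \leqs \Phi(Q)$, and equality holds because $k^3$ divides $|H|$. The same is true for $B$. So $O_r(A) = \Phi(Q) = O_r(B)$, contrary to Lemma \ref{l:norm}.
\end{proof}

\subsection{Soluble stabilizers}

A normal Sylow subgroup of $H$ of order $r$ or $r^2$ would be weakly closed and contained in $A$, so there is none.

Suppose $H$ has a normal extraspecial Sylow subgroup $Q$ of order $r^3$. Then $(G,r) = ({\rm Fi}_{24},7)$ or $(\mathbb{M},13)$, and $k$ divides $2r$. As $Q$ is weakly closed, $A \cap Q$ and $B \cap Q$ are maximal subgroups of $Q$, each with at most two $H$-conjugates. The orbits of $H$ on the maximal subgroups of $Q$ have lengths $2,6$ if $r=7$, and $6,8$ if $r=13$. This is incompatible with Lemma \ref{l:basic}(iii).

Two groups remain, namely $3^{3+4}{:}2.(\Sym_4 \times \Sym_4)$ in ${\rm Co}_1$ and $3^{2+3+6}.(\Sym_4 \times \GL_2(3))$ in $\mathbb{B}$. In both cases put $Q = O_3(H)$ and $V = Q/\Phi(Q)$, so $V$ is a faithful irreducible module for $\bar H = H/Q$, of dimension $4$ or $6$. Let $V_A$ and $V_B$ be the images of $A \cap Q$ and $B \cap Q$ in $V$. They are nonzero, since $|V|^3>|H|_3$.

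If $A$ is irreducible on $V$, then $Q = O_3(A)$ and $A$ has a chief factor of order $|V|$. Then so does $B$, which forces $Q = O_3(B)$, contrary to Lemma \ref{l:norm}. So both $A$ and $B$ are reducible on $V$.

\begin{lem}
The group $H$ is not $3^{3+4}{:}2.(\Sym_4 \times \Sym_4)$.
\end{lem}

\begin{proof}
Here $\bar H = \GL(W_1) \circ \GL(W_2)$ and $V = W_1 \otimes W_2$, where $W_i = \mathbb{F}_3^2$. The commutator map is the projection of $\Lambda^2V$ onto $Z(Q) = S^2W_1 \otimes \Lambda^2W_2$. The valency divides $108$.

The orbits of $\bar H$ on the $1$-spaces of the orthogonal space $V$, and likewise on the $3$-spaces, have lengths $16$ and $24$. The orbits on $2$-spaces have lengths $4,4,18,32,72$. If $A$ fixes a subspace in the orbit of length $18$, then $\bar A$ is a $2$-group, so $A$ and $B$ have normal Sylow $3$-subgroups. Then $\bar B$ normalizes a Sylow $3$-subgroup of $\bar H$ and $16$ divides $k$, which is false.

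So $A$ and $B$ fix totally singular $2$-spaces, which lie in different orbits by Lemma \ref{l:basic}(iii). Their Sylow $2$-subgroups are isomorphic to $SD_{16} \times 2$, and the involution in the derived subgroup of such a subgroup acts as $-1$ on $V$. Let $N_A$ be the normal closure in $A$ of this involution, and define $N_B$ in the same way. Then $N_A^g = N_B$.

Now $V_A$ is either $V$ or the fixed $2$-space. Accordingly, $O_3(N_A)$ is $Q$, or it is $3^{1+2}$ if $V_A = x \otimes W_2$, or it is $3^2$ if $V_A = W_1 \otimes x$. The same applies to $B$. Since the two $2$-spaces lie in different orbits, $O_3(N_A) = Q = O_3(N_B)$, contrary to Lemma \ref{l:norm}.
\end{proof}

\begin{lem}
The group $H$ is not $3^{2+3+6}.(\Sym_4 \times \GL_2(3))$.
\end{lem}

\begin{proof}
Write $\bar H = X \times Y$, where $X = \Sym_4$ and $Y = \GL(W) = \GL_2(3)$. Up to linear characters, the chief factors $Z = Z(Q)$, $\Phi(Q)/Z$ and $V$ are $W$, $U$ and $U \otimes W$, where $U$ is a $3$-dimensional monomial module for $X$. The commutator map from $V \times V$ to $\Phi(Q)/Z$ is nonzero and equivariant. So it is the product of an alternating form on $W$ and a symmetric map on $U$, given on a monomial basis by $e_ie_i=0$ and $e_ie_j = \pm e_l$ for $\{i,j,l\} = \{1,2,3\}$. The valency divides $4 \cdot 81$.

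Suppose a subgroup of $\bar H$ has index dividing $k$, has projection to $X$ containing $\Alt_4$, and is irreducible on $W$. Then it contains $O_2(X)$ and is irreducible on $V$. Hence each of $\bar A$, $\bar B$ lies in a conjugate of one of
\[
X \times Y_1,\qquad \Sym_3 \times Y,\qquad D_8 \times Y,
\]
where $Y_1$ is a Borel subgroup of $Y$. By Lemma \ref{l:basic}(iii), they cannot lie in conjugates of the same one.

If $\bar A \leqs X \times Y_1$, then the Sylow $2$-subgroups of $A$ and $B$ are isomorphic to $D_8 \times 2^2$. Being generated by involutions, they are intransitive on the four $1$-spaces of $W$, whereas $B$ is transitive. This is impossible, so we may assume $\bar A \leqs \Sym_3 \times Y$ and $\bar B \leqs D_8 \times Y$. Then $\bar A$ projects onto $\Sym_3$ and contains a Sylow $2$-subgroup of $Y$.

Let $z \in A$ be the fourth power of an element of order $8$. Both $z$ and $z^g$ map to the central involution of $Y$, so they invert $V$ and $Z$ and centralize $\Phi(Q)/Z$. Comparing the sizes of their classes in $A$ and $B$ gives
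\[
|V_A||Z \cap A| = |V_B||Z \cap B|.
\]
All four spaces have even dimension, since each admits an element whose fourth power is $-1$. As $3$ divides $|\bar H:\bar B|$, we have $|Q:Q \cap B| \leqs 27$. Hence the displayed product is at least $3^6$, and $\dim V_A \geqs 4$.

Therefore $V_A = U_0 \otimes W$, where $U_0$ is $\Sym_3$-invariant of dimension at least $2$. Choosing the basis so that an element of order $3$ permutes it cyclically, $U_0$ contains every $e_i-e_j$. The squares of these vectors span $U$, so $A$ covers $\Phi(Q)/Z$. It follows that $C_A(z)$ has a nonabelian Sylow $3$-subgroup. On the other hand, a Sylow $3$-subgroup of $C_B(z^g)$ is an extension of a subgroup of $\Phi(Q)/Z$ by a subgroup of $Y$ of order at most $3$, acting trivially. So it is abelian, contradicting $C_A(z)^g = C_B(z^g)$.
\end{proof}

This proves Theorem \ref{t:spor}. Together with Corollary \ref{c:as} and Theorems \ref{t:red}, \ref{t:tori}, \ref{t:comp}, \ref{t:wr} and \ref{t:local}, it establishes Theorem \ref{t:main}, and hence Theorem \ref{t:main2}.

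\end{document}
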